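# Non-linear evolution in the resummed next-to-leading order: exact behaviour at large impact parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the large impact parameter behaviour of the collinearly resummed Balitsky–Kovchegov (BK) equation at fixed coupling, keeping the non-linear term and the complete two-dimensional kernel.

(i) For the equation local in rapidity, the amplitude falls as $b^{-4-11\bar\alpha_S/6}$ up to logarithms, and oscillates in $\ln b$ with frequency $4\sqrt{\bar\alpha_S}$. We obtain the logarithms, the normalization and the phase. The anomalous exponent and the frequency are half of those predicted earlier from conformal symmetry, and the non-linear term contributes to the leading asymptotics.

(ii) If the same double logarithms are resummed by time ordering, the amplitude is positive and has no power-like tail: $\ln N\sim-\log_2 b\,\ln\ln b$.

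(iii) The time-ordered cross section nevertheless grows as a power of energy. Removing the Coulomb tail therefore does not restore the Froissart bound.

## I. Introduction

Numerical solutions of the BK equation [1] with the collinearly improved kernel [2] show a strong suppression of the amplitude at large impact parameter $b$ [3]. The suppression is stronger still with the remaining next-to-leading order (NLO) terms [4]. In the leading order (LO), long-range emissions generate a Coulomb tail $N\propto b^{-4}$, which is associated with the violation of the Froissart bound [5, 6].

Contreras, Levin and Meneses [7] argued that the suppression holds only in a limited range of $b$. For fixed coupling, a dipole of size $r$ and a target of size $R_T$, they obtained

$$N\propto e^{-(1+a)\xi}\,\xi^{-3/2}\cos\big(2\sqrt{\bar\alpha_S}\,\xi+{\rm const}\big),\qquad \xi=\ln\frac{b^4}{r^2R_T^2},\qquad a=\frac{11}{12}\bar\alpha_S. \tag{1}$$

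They concluded that the NLO corrections preserve the power-like tail and make $N$ negative. We know of no sharper analytic result.

Equation (1) assumes that the non-linear term can be dropped, that the eigenvalue can be approximated near its collinear singularity, and that the kernel has the conformal eigenfunctions of the LO. The last assumption fails. The Möbius group maps any three distinct points to any other three, so a Möbius invariant splitting kernel is a constant multiple of the LO one. The breaking of this symmetry by the double logarithms is known; see Ref. [8].

Our goal is to solve the problem without these assumptions. Theorem 1 replaces Eq. (1) by the exact asymptotics of the non-linear equation for a localized target. Theorem 2 shows that both the tail and the oscillations disappear in the time-ordered equation of Ref. [9], which resums the same logarithms. Theorem 3 shows that this equation still violates the Froissart bound.

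Motyka and Staśto [8] argued that kinematic corrections reduce the spread in $b$, and Ref. [10] studied this numerically. A power-like growth of the cross section was seen in simulations of a related dipole cascade [11]. We have found neither the decay law of Theorem 2 nor a proof of Theorem 3 in earlier work.

Section II defines the equation and the initial conditions. Section III treats the local equation and Section IV the time-ordered one. The conclusions state the limits of our results.

## II. Resummed BK equation

### A. The kernel

We treat transverse coordinates as complex numbers and place the target at the origin. For a dipole $(x,y)$ which emits a gluon at $z$, put

$$r=|x-y|,\quad r_1=|x-z|,\quad r_2=|z-y|,\quad r_<=\min(r_1,r_2),$$
$$b=\tfrac12|x+y|,\quad d=\min(|x|,|y|),\quad D=\max(|x|,|y|).$$

The local equation [2] is

$$\partial_YN=HN-\int d^2z\,K\,N(x,z)N(z,y),\qquad HG=\int d^2z\,K\,[G(x,z)+G(z,y)-G(x,y)], \tag{2}$$

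with

$$K(x,y,z)=K_+\frac{J_1(2\sqrt{\bar\alpha_S\rho^2})}{\sqrt{\bar\alpha_S\rho^2}},\qquad K_+=\frac{\bar\alpha_S}{2\pi}\frac{r^2}{r_1^2r_2^2}\,e^{-a|\ln(r_<^2/r^2)|},\qquad \rho^2=\ln\frac{r_1^2}{r^2}\ln\frac{r_2^2}{r^2}. \tag{3}$$

We assume $0<a\le1$. Since $\rho^2$ is bounded below, the Bessel factor is bounded, whether one continues it to $\rho^2<0$ or uses $|\rho^2|$.

We write $A\lesssim B$ if $A\le cB$ with $c$ independent of the coordinates, and $A\asymp B$ if this holds in both directions. Define

$$P(\eta)=\eta^{2+2a}(1+|\ln\eta|)^{-3/2}.$$

This function is increasing, and $P(c\eta)\asymp P(\eta)$ for fixed $c$. From Eq. (3) and the asymptotics of $J_1$,

$$|K|\lesssim r^{-2a}r_<^{2a-2}\ \ \text{everywhere},\qquad |K|\lesssim r_<^{-2}P(r/r_<)\ \ \text{for } r_<\ge r/2. \tag{4}$$

For $\ell=\ln(r_1^2/r^2)\to\infty$,

$$K=\frac1{r_1^2}\Big(\frac{r^2}{r_1^2}\Big)^{1+a}\ell^{-3/2}\big\{{\rm Re}\,(k\,e^{i\nu\ell})+o(1)\big\},\qquad \nu=2\sqrt{\bar\alpha_S},\quad k=\frac{\bar\alpha_S^{1/4}}{2\pi^{3/2}}e^{-3\pi i/4}. \tag{5}$$

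In the variable $\zeta=(z-x)/(y-x)$ the measure $K\,d^2z$ does not depend on the dipole. By Eq. (4),

$$\int d^2z\,|K|\,(1+r_</r)^{2+2a}<\infty. \tag{6}$$

In particular $\kappa=\int K$, $\bar\kappa=\int|K|$ and $\kappa_+=\int K_+$ are finite constants. Picard iteration therefore gives a unique bounded solution of Eq. (2) on some interval $0\le Y\le Y_0$.

### B. Initial conditions

We allow the radius of the target to depend logarithmically on the size of the probe. In suitable units let $R(r)=\ln^\beta(e+r)$ with $\beta\ge0$. The initial amplitude $N_0(x,y)=N_0(y,x)$ satisfies two conditions.

* **(I1)** $0\le N_0\le1$ and $N_0\lesssim e^{-d/R(r)}$.
* **(I2)** For almost every $u$, $N_0(x,y)\to t(u)$ whenever $r\to\infty$ and $x/R(r)\to u$. The profile $t$ is not zero almost everywhere.

We define

$$s=\int d^2u\,\big[2t(u)-t^2(u)\big]>0. \tag{7}$$

A target of fixed size has $\beta=0$. The initial condition of Refs. [3, 4],

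$$N_0=1-\exp\big[-\tfrac18Q_s^2r^2\big(e^{-|x|^2/2B}+e^{-|y|^2/2B}\big)\big],$$

has $\beta=1/2$, $t=\theta(4B-|u|^2)$ and $s=4\pi B$.

With the notation $\langle v\rangle=1+|v|$, we have for every $\epsilon>0$

$$R(r')\lesssim R(r)\max\big(1,\langle r'\rangle/\langle r\rangle\big)^{\epsilon}. \tag{8}$$

## III. Local equation at large impact parameters

### A. Generalities

Put $\gamma=1+a-i\nu$ and $\Phi(x,y)=|x|^{2\gamma}+|y|^{2\gamma}$, and define

$$\omega=\int d^2z\,K\Big[\Big(\frac{r_1}{r}\Big)^{2\gamma}+\Big(\frac{r_2}{r}\Big)^{2\gamma}-1\Big],\qquad M(Y)=(e^{YH}\Phi)(0,1),$$
$$C(Y)=\int_0^YdY'\,e^{\omega(Y-Y')}M(Y'). \tag{9}$$

Since $|z|\le D(1+2r_</r)$, Eq. (6) shows that $H$ is bounded on functions with $|G|\lesssim D^{2+2a}$. Hence $C$ is an entire function, and $C(Y)=Y+O(Y^2)$. It does not depend on the target.

**Theorem 1.** *Let $N$ solve Eq. (2) with (I1) and (I2), and be bounded for $0\le Y\le Y_0$. Fix $Y\le Y_0$ and $r_0>0$. For $L=\ln(b^2/r^2)\to\infty$, uniformly in $r\ge r_0$ and in the orientation of the dipole,*

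$$N=\frac{\bar\alpha_S^{1/4}}{2\pi^{3/2}}\;\frac{s\,R^2(b)}{b^2}\Big(\frac{r^2}{b^2}\Big)^{1+a}L^{-3/2}\Big\{{\rm Re}\Big[C(Y)\,e^{i(2\sqrt{\bar\alpha_S}L-3\pi/4)}\Big]+o(1)\Big\}. \tag{10}$$

*The zeros of $C$ are isolated. For small $\bar\alpha_S$ there are none at $Y>0$, and uniformly in $Y>0$*

$$C(Y)=\frac{e^{\kappa Y}-1}{\kappa}\big[1+O(\sqrt{\bar\alpha_S})\big],\qquad \kappa=\frac{12}{11}+O(\bar\alpha_S). \tag{11}$$

Thus, where $C(Y)\ne0$, the tail reverses its sign each time $b$ is multiplied by $\exp[\pi/(4\sqrt{\bar\alpha_S})]$. In particular, no solution with such initial data obeys $0\le N\le1$ on an interval $[0,Y_0]$.

The proof shows that the distance $b$ is covered by exactly one long emission. All the other emissions occur at the scale $r$ or at the scale $b$. This mechanism is the "single big jump" familiar from the theory of heavy-tailed convolutions [12].

### B. Bound on one emission

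Introduce the weights

$$V(x,y)=R^2(D)\,\langle D\rangle^{-a}\langle d\rangle^{a-2}P\big(\langle r\rangle/\langle D\rangle\big),\qquad \chi(x,r)=\big(1+|x|/R(r)\big)^{-8}.$$

Below, $R$ without an argument means $R(D)$, and $V$ means $V(x,y)$.

**Lemma 1.** $\ \int d^2z\,|K|\,V(x,z)\lesssim V$ *and* $\ \int d^2z\,|K|\,\chi(z,r_1)\lesssim V$.

*Proof of the first bound for $r\le D/8$.* For $r_1\le D/2$ all three points are at distance $\asymp D$ from the origin, so $V(x,z)\asymp R^2\langle D\rangle^{-2}P(\langle r_1\rangle/\langle D\rangle)$. The part of this region with $r_1\le2\langle r\rangle$ contributes $\lesssim V$, because $\bar\kappa<\infty$. For $T\ge2$ and $l=\ln(D/\langle r\rangle)$, Eq. (4) gives

$$\int_{T\langle r\rangle\le r_1\le D/T}d^2z\,|K|\,V(x,z)\lesssim V\int_{\ln T}^{l-\ln T}\frac{(1+l)^{3/2}\,d\tau}{(1+\tau)^{3/2}(1+l-\tau)^{3/2}}\lesssim\frac{V}{\sqrt{\ln T}}. \tag{12}$$

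For $r_1>D/2$, Eqs. (4) and (8) give

$$|K|\lesssim D^2r_1^{-4}P(r/D),\qquad V(x,z)\lesssim R^2\langle D\rangle^{-2}\big[(D/|z|)^{2-a}+r_1/D\big].$$

The integral over this region is $\lesssim R^2\langle D\rangle^{-2}P(r/D)\lesssim V$.

*Proof of the first bound for $r>D/8$.* Now $V\asymp R^2\langle D\rangle^{-a}\langle d\rangle^{a-2}$. For $|z|>2D$ we have $|K|\lesssim D^2|z|^{-4}$ and $V(x,z)\lesssim V|z|/D$, which suffices. The region $|z|\le2D$ is trivial for $D\le1$. For $D>1$ we divide it into three parts.

* If $r_2\le\langle y\rangle/2$, then $\langle z\rangle\asymp\langle y\rangle$ and $V(x,z)\lesssim V$.
* If $r_1\le\langle x\rangle/2$, then $V(x,z)\lesssim R^2\langle x\rangle^{-2}$. The integral of $|K|$ over this disc is $\lesssim(\langle x\rangle/D)^{2a}$, and the product is $\lesssim V$.
* Elsewhere $r_<\gtrsim\max(\langle d\rangle,\langle z\rangle)$. Then $|K|V(x,z)\lesssim R^2D^{-2a}(\langle d\rangle\langle z\rangle)^{a-2}$, whose integral over $|z|\le2D$ is $\lesssim V$.

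*Proof of the second bound.* We may take $D>1$. By Eq. (8), $\chi(z,r_1)\lesssim(1+|z|/R)^{-7}$.

For $|z|\le d/2$ we have $|K|\lesssim D^{-2a}d^{2a-2}P(r/D)$. The integral of $\chi$ over this disc is $\lesssim\min(R^2,d^2)$, and the product is $\lesssim V$.

The region $|z|>d/2$ contributes $\lesssim(R/D)^7$ if $r\le D/8$. If $r>D/8$ it contributes $\lesssim(1+d/R)^{-2}(R/D)^{2a}$, by Eq. (4). Both are $\lesssim V$, since $a\le1$. ∎

### C. Separation of the target

We first remove the part of $N$ in which an end of the dipole lies inside the target. Define $f$ by

$$\partial_Yf(x,y)=\int d^2z\,K\,[f(x,z)-f(x,y)],\qquad f|_{Y=0}=N_0\,\theta(|y|-|x|),\quad\theta(0)=\tfrac12. \tag{13}$$

By Eq. (8), $\chi(x,r_1)\lesssim\chi(x,r)(1+r_1/r)$. The operator in Eq. (13) is therefore bounded with the weight $\chi$, and $|f(x,y)|\lesssim\chi(x,r)$.

By dominated convergence in $\zeta$, this operator maps a bounded function which has a limit in the sense of (I2) to a function with limit zero. Summing the exponential series, we find that $f\to t(u)$ in that sense for every $Y$.

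Write $N(x,y)=f(x,y)+f(y,x)+E(x,y)$. Equation (2) becomes

$$\partial_YE=HE+I,\qquad E|_{Y=0}=0,\qquad I=\int d^2z\,K\,[f(z,x)+f(z,y)-N(x,z)N(z,y)]. \tag{14}$$

Label the ends so that $|y|=D$. Since $N$ is bounded,

$$|N(x,z)N(z,y)|\lesssim\chi(z,r_2)+\chi(y,r_2)+|E(z,y)|.$$

Also $\int|K|\chi(y,r_2)\lesssim\chi(y,r)\lesssim V$. Lemma 1 then gives

$$|E(Y)|\le cV+c\int_0^YdY'\,\hat H|E(Y')|,$$

where $\hat H$ is $H$ with the kernel $|K|$ and all signs positive. We iterate this inequality. The remainder tends to zero because $E$ is bounded, and $\hat HV\lesssim V$. Hence

$$|E|\lesssim V,\qquad|I|\lesssim V\qquad(0\le Y\le Y_0). \tag{15}$$

We need two limits. In both of them $d\asymp D\to\infty$.

* *Scaling limit:* $(x,y)=\Lambda(x',y')$, where $\Lambda\to\infty$ and $(x',y')\to(x_0,y_0)$ with $0,x_0,y_0$ distinct.
* *Small dipole limit:* $b/r\to\infty$ with $r$ bounded away from zero.

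**Lemma 2.** *In both limits, and for each $Y$, $\ I=sR^2K_0+o(V)$, where $K_0(x,y)=K(x,y,0)$.*

*Proof.* We have

$$N(x,z)N(z,y)-f(z,x)f(z,y)=[f(x,z)+E(x,z)]\,N(z,y)+f(z,x)\,[f(y,z)+E(y,z)].$$

After integration with $K$, the terms with $f(x,z)$ and $f(y,z)$ are $\lesssim(R/D)^8=o(V)$.

For the terms with $E$, Eq. (15) gives $\sup_z(|E(x,z)|+|E(y,z)|)\lesssim R^2D^{-a}\to0$. By Lemma 1, $\int|K|\,(|N(z,y)|+|f(z,x)|)\lesssim V$. These terms are therefore also $o(V)$, and

$$I=\int d^2z\,K\,[f(z,x)+f(z,y)-f(z,x)f(z,y)]+o(V).$$

The region $|z|>d/2$ contributes $\lesssim(R/D)^7=o(V)$. In the rest $|K|\lesssim V/R^2$, and we put $z=Ru$. The bracket is $\lesssim(1+|u|)^{-7}$ and tends to $2t-t^2$ for almost every $u$.

At fixed $u$ we have $K=K_0+o(V/R^2)$. This follows from continuity and homogeneity in the first limit, and from Eq. (5) in the second. Dominated convergence completes the proof. ∎

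The non-linear term survives in Lemma 2 because, when the gluon lands in the target, both daughter amplitudes are of order one. For a black disc it halves the tail.

### D. Expansion in series

Put $U=R^2(b)\,b^{-2}(r^2/b^2)^{1+a}L^{-3/2}$. In the small dipole limit $U\asymp V$. We call a symmetric function $G$ *regular* if it has three properties:

1. $|G|\lesssim V$.
2. In the scaling limit, $\Lambda^2R^{-2}(\Lambda)\,G\to G^\sharp(x_0,y_0)$, where $G^\sharp$ is rotation invariant.
3. In the small dipole limit, $G=U\{{\rm Re}\,(c[G]e^{i\nu L})+o(1)\}$ with a constant $c[G]$.

By Eq. (5) and Lemma 2, $I$ is regular for each $Y$, with $I^\sharp=sK_0$ and $c[I]=sk$.

**Lemma 3.** *If $G$ is regular, then so is $HG$, and*

$$(HG)^\sharp=HG^\sharp,\qquad c[HG]=\omega\,c[G]+2k\int d^2z\,|z-1|^{-2-2\gamma}\,G^\sharp(1,z). \tag{16}$$

*Proof.* Property 1 follows from Lemma 1. Property 1 for $G$ also gives $|G^\sharp|\lesssim D^{-a}d^{a-2}P(r/D)$, so the integral in Eq. (16) converges absolutely.

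In the scaling limit put $z=\Lambda z'$. The rescaled $G(x,z)$ converges for almost every $\zeta$ and is $\lesssim1+|z'|^{a-2}$. This bound is uniformly integrable against $|K|\,d^2z$, since $z'=0$ stays away from $x'$ and $y'$. This proves property 2 and the first formula.

In the small dipole limit we divide $\int d^2z\,K\,G(x,z)$ into three regions.

*Region $r_1\le Tr$.* At fixed $\zeta$ the daughter is also in the small dipole limit, with $L$ replaced by $L-\ln|\zeta|^2+o(1)$. By dominated convergence this region gives

$$U\,{\rm Re}\Big[c[G]\,e^{i\nu L}\int_{r_1\le Tr}d^2z\,K\,(r_1/r)^{2\gamma}\Big]+o(U).$$

*Region $Tr<r_1<b/T$.* By Eq. (12), this gives $O(U/\sqrt{\ln T})$ for large $T$.

*Region $r_1\ge b/T$.* The daughter is in the scaling limit with $\Lambda=b$. Passing to a subsequence, we may assume that $x/b$ converges. Since $G^\sharp$ is rotation invariant, we may take the limit to be $1$. Equation (5), with domination from Eq. (4), gives

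$$U\,{\rm Re}\Big[k\,e^{i\nu L}\int_{|z'-1|\ge1/T}d^2z'\,|z'-1|^{-2-2\gamma}G^\sharp(1,z')\Big]+o(U).$$

Now let $T\to\infty$, and add the other daughter and the virtual term. This proves property 3 and the second formula. ∎

The solution of Eq. (14) is

$$E(Y)=\sum_{j\ge0}\int_0^YdY'\,\frac{(Y-Y')^j}{j!}\,H^jI(Y').$$

Since $|H^jI|\le c^{j+1}V$, we can take the small dipole limit term by term. By Lemma 3, $c[H^jI]=sk\,c_j$, where

$$c_0=1,\qquad c_{j+1}=\omega c_j+m_{j+1},\qquad m_{j+1}=2\int d^2z\,|z-1|^{-2-2\gamma}(H^jK_0)(1,z).$$

To identify $m_j$, note that $H\Phi=2\int d^2w\,|w|^{2\gamma}K_0(x-w,y-w)$. Translation invariance and Fubini's theorem, justified by Eq. (6), give

$$(H^{j+1}\Phi)(0,1)=2\int d^2w\,|w|^{2\gamma}\,(H^jK_0)(-w,1-w).$$

The function $H^jK_0$ is rotation invariant and homogeneous of degree $-2$. The substitution $z=1-1/w$ therefore turns the right-hand side into $m_{j+1}$.

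It follows that $\sum_jc_jY^{j+1}/(j+1)!$ solves $C'=\omega C+M$ with $C(0)=0$, so it is the function $C$ of Eq. (9). Finally, $|f(x,y)|+|f(y,x)|\lesssim(R/D)^8=o(U)$. This proves Eq. (10). The zeros of $C$ are isolated because $C$ is entire and $C'(0)=1$.

### E. Small coupling

In this subsection all constants are independent of $\bar\alpha_S$. Put $\eta=r_</r$. In the two discs $\eta\le1/2$,

$$K=\frac{\bar\alpha_S}{2\pi r^2}\,\eta^{2a-2}\,[1+O(\sqrt\eta)].$$

The rest of the plane contributes $O(\bar\alpha_S)$ to $\int|K|$. Hence both $\kappa$ and $\bar\kappa$ equal $\bar\alpha_S/a+O(\bar\alpha_S)$. Moreover,

$$\int d^2z\,|K|\,\eta(1+\eta)^{1+2a}\lesssim\bar\alpha_S+\bar\alpha_S\int_0^\infty d\rho\,\min\big[1,(\sqrt{\bar\alpha_S}\rho)^{-3/2}\big]\lesssim\sqrt{\bar\alpha_S}. \tag{17}$$

In particular, $\omega=O(\sqrt{\bar\alpha_S})$.

Take the weight $W=rD^{1+2a}$. The triangle inequality gives

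$$W(x,z)+W(z,y)\le(1+2\eta)^{2+2a}\,W(x,y).$$

By Eq. (17), the real emission operator $H+\kappa$ has norm at most $\kappa+O(\sqrt{\bar\alpha_S})$ with this weight. So $e^{\tau(H-\kappa)}$ has norm at most $e^{-\kappa\tau/2}$.

Let $v$ be the end of the dipole nearest to $z$. Each of the two half-planes carries the weight $\kappa/2$, so

$$(H-\kappa)\Phi=2\int d^2z\,K\,\big(|z|^{2\gamma}-|v|^{2\gamma}\big).$$

By Eq. (17) this is $O(\sqrt{\bar\alpha_S})\,W$. Therefore, uniformly in $Y$,

$$e^{-\kappa Y}M(Y)=1+\int_0^Yd\tau\,\big[e^{\tau(H-\kappa)}(H-\kappa)\Phi\big](0,1)=1+O(\sqrt{\bar\alpha_S}).$$

Inserting this in Eq. (9) gives Eq. (11) and completes the proof of Theorem 1. ∎

At small coupling the interval on which $N$ is bounded is long. Indeed, $\sup|1-N|$ is at most the solution of $m'=\bar\kappa m^2-\kappa m$ with $m(0)=1$, which is finite for $Y<\kappa^{-1}\ln[\bar\kappa/(\bar\kappa-\kappa)]$. The kernel is negative only for $\rho\gtrsim\bar\alpha_S^{-1/2}$, so $\bar\kappa-\kappa\lesssim e^{-c/\sqrt{\bar\alpha_S}}$. We may thus take $Y_0\gtrsim\bar\alpha_S^{-1/2}$.

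## IV. Time-ordered equation

### A. Generalities

The long emission responsible for Eq. (10) has $\rho\simeq L\gg Y$. As noted in Ref. [2], the local equation represents the physical amplitude only for $\rho<Y$. Beuf's equation [9] imposes this restriction explicitly. We take it in the form given in Ref. [13] and keep the single logarithmic factor of Eq. (3):

$$\partial_YN(x,y;Y)=\int d^2z\,K_+\,\theta(Y-\Delta)\,\big[N_1+N_2-N_1N_2-N(x,y;Y)\big]. \tag{18}$$

Here $\Delta=\max\{0,\ln(r_<^2/r^2)\}$, $N_1=N(x,z;Y-\Delta)$ and $N_2=N(z,y;Y-\Delta)$.

For $N\propto r^{2\gamma'}e^{\omega'Y}$, the double log approximation of Eq. (18) gives $\omega'=\bar\alpha_S/(1-\gamma'+a+\omega')$. This is the relation from which Eq. (1) was derived.

The function $N_1+N_2-N_1N_2$ maps $[0,1]^2$ to $[0,1]$ and increases in each argument. After the virtual term is integrated, Picard iteration therefore gives a unique solution with $0\le N\le1$ for all $Y$. It obeys

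$$N(Y)\le N_0+\int_0^YdY'\!\int d^2z\,K_+\theta(Y'-\Delta)\,(N_1+N_2), \tag{19}$$

and, for $0\le Y_1\le Y$,

$$N(Y)\ge e^{-\kappa_+(Y-Y_1)}N(Y_1)+\int_{Y_1}^YdY'e^{-\kappa_+(Y-Y')}\!\int d^2z\,K_+\theta(Y'-\Delta)\,(N_1+N_2-N_1N_2). \tag{20}$$

In these two formulas $N_1$ and $N_2$ are taken at $Y'-\Delta$.

### B. The tail

**Theorem 2.** *Let $N$ solve Eq. (18) with (I1) and (I2). For all $r>0$ and $Y>0$,*

$$\lim_{b\to\infty}\frac{\ln N}{\ln b\,\ln\ln b}=-\frac1{\ln2}. \tag{21}$$

The amplitude thus falls faster than any power of $b$, and more slowly than any exponential.

*Upper bound.* Iterate Eq. (19) $n$ times. The chains of $j$ emissions have total weight at most $(2\kappa_+Y)^j/j!$, and in each chain the shifts $\Delta$ add up to at most $Y$.

One emission multiplies the size by at most $2e^{\Delta/2}$. After $j$ emissions both ends therefore lie within $2^{j+1}e^{Y/2}r$ of the original centre.

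Choose $n=\lfloor\log_2(be^{-Y/2}/2r)\rfloor$. For $j<n$ both ends are at least $b/2$ from the origin, and (I1) applies. In the last term we use $N\le1$. This gives

$$N\le c\,e^{2\kappa_+Y}e^{-b/(2R(b))}+\frac{(2\kappa_+Y)^n}{n!}. \tag{22}$$

Stirling's formula gives the upper bound in Eq. (21).

*Lower bound.* In the disc $r_2\le r$ we have $\Delta=0$ and $K_+\ge\bar\alpha_S/(8\pi r^2)$. Keep only this disc in Eq. (20), and use $N_1+N_2-N_1N_2\ge N_1$. Iteration gives, for every $n$,

$$N\ge e^{-\kappa_+Y}\frac{(\bar\alpha_SY/8)^n}{n!}\int d^2w\,h_n(w)\,N_0\big(x,\,x+w(y-x)\big).$$

Here $h_n$ is the density of a product of $n$ independent variables $\zeta_i$, each uniform in $|\zeta-1|<1$.

Fix $1<q<2$ and take $n=\lceil\ln(b/r)/\ln q\rceil$. If $|x+w(y-x)|<b/2$, then $(\ln w)/n\to\ln q$ as $b\to\infty$.

The density of $\ln\zeta_i$ is bounded below on a fixed disc around $\ln q$. Restrict each partial sum $\sum_{i\le j}\ln\zeta_i$ to a small disc of fixed radius around $(j/n)\ln w$. This gives $h_n(w)\ge c^n|w|^{-2}$ with $c=c(q)>0$.

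By (I2) and Fatou's lemma, $\int_{|z|<b/2}d^2z\,N_0(x,z)\gtrsim1$ at large $b$. Hence

$$N\gtrsim e^{-\kappa_+Y}\,\frac{(c\,\bar\alpha_SY/8)^n}{n!\;b^2}. \tag{23}$$

We apply Stirling's formula and let $q\to2$. ∎

### C. Growth of the cross section

**Theorem 3.** *Under the same assumptions there are constants $\delta>0$ and $c_1>0$ such that*

$$N\ge\delta\qquad\text{whenever}\qquad Y\ge c_1\big[1+|\ln r|+\ln(1+b)\big]. \tag{24}$$

*Consequently, at fixed $r$ and large $Y$, $\ \sigma=2\int d^2b\,N\gtrsim e^{2Y/c_1}$.*

We first show that every moment of the dipole size grows.

**Lemma 4.** *For every real $p$, $\ \int d^2z\,K_+[(r_1/r)^p+(r_2/r)^p-1]$ is positive, possibly infinite.*

*Proof.* Let $\mathcal A$ be the area of the triangle $xyz$. After the two mirror images of $z$ are added,

$$\frac{r^2\,d^2z}{r_1^2r_2^2}=\frac{r^2}{\mathcal A}\;d\ln\frac{r_1}{r}\;d\ln\frac{r_2}{r}.$$

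The measure $d\ln(r_1/r)\,d\ln(r_2/r)$ is invariant under permutations of the three sides. We may therefore fix a triangle with sides $u<v<w$ and sum over the choice of the parent. Up to a positive factor the sum is

$$(u/w)^{2a}(g_u+g_v+g_w)+\big[(u/v)^{2a}-(u/w)^{2a}\big](g_u+g_v),$$

where $g_u=u^{2-p}(v^p+w^p)-u^2$, and similarly for $g_v$ and $g_w$.

Applying $u^{2-p}v^p+v^{2-p}u^p\ge2uv$ to each pair of sides, we get

$$g_u+g_v+g_w\ge u(v+w-u)+v(w+u-v)+w(u+v-w)>0.$$

For $p\ge0$, both $g_u$ and $g_v$ are positive. For $p<0$, $\ g_u+g_v\ge(v^{2-p}-u^{2-p})(u^p-v^p)>0$. ∎

*Proof of Theorem 3.* **Step 1: truncation.** For $Z\ge100$ let $\Omega$ be the set of $z$ for which $r_1/r$ and $r_2/r$ lie in $[1/Z,Z]$. Define

$$\mathcal TG=\frac{(1-1/Z)^2}{\kappa_+}\int_\Omega d^2z\,K_+\,[G(x,z)+G(z,y)],\qquad \mathcal Tr^p=\mu_Z(p)\,r^p.$$

The sets $\{p:\mu_Z(p)\le1\}$ are compact and decrease with $Z$. By Lemma 4 their intersection is empty, so one of them is empty. Fix this $Z$. Then $\mu=\min_p\mu_Z(p)>1$, and we call the minimizer $p_0$.

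**Step 2: boxes.** Let $Q(\lambda,z_0)$ be the set of dipoles with $\lambda/2\le r\le2\lambda$ and centre within $\lambda$ of $z_0$. Let $Q'(\lambda,z_0)$ be the set with $\lambda/4\le r\le4\lambda$ and centre within $2\lambda$ of $z_0$.

The set $Q'$ contains $Q(\lambda,z_0)$, $Q(2\lambda,z_0)$, and $Q(\lambda/2,z_1)$ for $|z_1-z_0|\le\lambda$. We call these boxes the neighbours of $Q$. From a fixed box we reach a box containing any given dipole in $O(1+|\ln r|+\ln(1+b))$ steps: enlarge the box, move it, and rescale it.

There is $c_2>0$ such that $\mathcal T^2\mathbf 1_Q\ge c_2\mathbf 1_{Q'}$ for every box. To see this, replace the two ends in turn by those of a dipole in $Q$, keeping the new ends at least $\lambda/10$ from the old ones. All ratios of distances are then at most $60$. It follows that $\mathcal T^{2i}\mathbf 1_Q\ge c_2^{\,i}$ on every box within $i$ steps of $Q$.

**Step 3: growth in one box.** We use the exponential tilting that is standard for branching random walks [14]. Take $Q=Q(1,0)$. The map $G\mapsto\mu^{-1}r^{-p_0}\mathcal T(r^{p_0}G)$ defines a Markov chain of dipoles. Its increments of $\ln r$ are independent and bounded, and they have zero mean because $\mu_Z'(p_0)=0$.

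Start the chain in $Q'$ and run it for $j$ steps. By Kolmogorov's inequality, with probability at least $1/2$ we have $|\ln r|=O(\sqrt j)$ throughout. In that event $b\le je^{O(\sqrt j)}$, so the final dipole is within $i=O(\sqrt j)$ steps of $Q$. Therefore

$$\mathcal T^{j+2i}\mathbf 1_Q\ge\mu^je^{-O(\sqrt j)}\qquad\text{on }Q'.$$

Since $\mu>1$, there is $m$ with $\mathcal T^m\mathbf 1_Q\ge2\cdot\mathbf 1_{Q'}$. By translation and scale invariance this holds for every box.

**Step 4: the non-linear equation.** Put $\tau=(2+1/\kappa_+)\ln Z$, and note that $\Delta\le2\ln Z$ on $\Omega$. Suppose that $0\le G\le1/Z$ and that $N\ge G$ throughout $[Y-\tau,Y]\subset[0,\infty)$. Then Eq. (20), with $Y_1=Y-\kappa_+^{-1}\ln Z$, gives $N(Y)\ge\mathcal TG$.

Since $\sup\mathcal TG\le2\sup G$, we can repeat this $m$ times. For $\delta\le2^{-m}/Z$ we obtain

$$N\ge\delta\ \text{ on }Q\text{ throughout }[Y-m\tau,Y]\quad\Longrightarrow\quad N(Y)\ge2\delta\ \text{ on }Q'. \tag{25}$$

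By Eq. (23), for some such $\delta>0$ we have $N\ge\delta$ on a distant box $Q(1,z_0)$ throughout $[1,1+m\tau]$. Equation (20) gives $N(Y+h)\ge e^{-\kappa_+h}N(Y)$. So Eq. (25) extends this bound to all $Y\ge1$, in steps $h=\kappa_+^{-1}\ln2$.

Applying Eq. (25) repeatedly, we find $N\ge\delta$ on every box within $i$ steps of $Q(1,z_0)$, for all $Y\ge1+im\tau$. With Step 2 this proves Eq. (24). ∎

## V. Conclusions

For the local resummed equation we have proved that the tail is power-like and changes sign, as anticipated in Ref. [7]. Its form for a localized target differs from Eq. (1) in three ways:

* The power is $b^{-4-2a}$ instead of $b^{-4-4a}$.
* The phase is $4\sqrt{\bar\alpha_S}\ln b$ instead of $8\sqrt{\bar\alpha_S}\ln b$.
* The non-linear term changes the normalization, through Eq. (7).

The first two differences have one origin. In $\xi=\ln(b^2/r^2)+\ln(b^2/R_T^2)$, only the first logarithm enters the kernel of the long emission.

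The power-like tail and the oscillations depend on how the resummation is done. Both come from emissions that violate time ordering, and both are absent from Eq. (18). The power-like growth of the cross section survives in Eq. (18). Our proof of it uses only splittings with bounded ratios of dipole sizes, so it needs no long emissions. This supports the view of Refs. [5, 7] that the Froissart bound requires a dimensional scale in the kernel.

Our results hold for fixed coupling and $0<a\le1$. They do not cover the running coupling of Ref. [3] or the two-gluon terms of Ref. [4]. Equations (10) and (21) are limits at fixed $Y$, and we have not estimated the value of $b$ at which they set in.
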